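\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newcommand{\bK}{\mathbf K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\D}{\mathcal D}
\newcommand{\Sv}{\mathcal S}
\newcommand{\F}{\mathcal F}
\begin{document}
\title{Shear viscosity of a $p$\,-wave superfluid Fermi gas with quasiparticle-phonon collisions at low temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The shear viscosity tensor of a Fermi superfluid in the axial $p$\,-wave state, with pinned gap axis $z$, is obtained for $T\to0$ from the coupled Boltzmann equations of the nodal quasiparticles and the phonons. The dominant collisions involve one phonon, and their probability is fixed by Galilean invariance. We prove a lower bound on the collision integral and deduce that $\eta_{zz}$ and $\eta_{zx}$ are proportional to $1/T$, while $\eta_{xy}$ and $\eta_{xz}$ are proportional to $T^{1/2}$. The amplitudes depend only on equilibrium parameters at zero temperature, and those of the $T^{1/2}$ laws are reduced to quadratures. These laws replace the powers $T^{-6}$, $T^{-4}$ and $T^{-2}$ reported earlier.
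\end{abstract}
\maketitle

\section{Introduction}
A Fermi gas with $p$\,-wave attraction can condense into the axial state, whose pairing wave function is $Y_{11}$ \cite{Ho}. In ultracold gases the dipolar interaction splits the $p$\,-wave Feshbach resonance \cite{Ticknor} and ties the orientation of the pairs to the magnetic field \cite{Gurarie}. On the BCS side the gap vanishes at two points, near which the quasiparticles are Weyl fermions \cite{Volovik}. Both the quasiparticles and the phonons therefore survive at low temperatures.

For the $s$\,-wave superfluid the two kinds of excitations have mostly been treated separately. Rupak and Sch\"afer obtained a phonon viscosity proportional to $T^{-5}$ \cite{Rupak}. Taillat and Kurkjian recently inverted the quasiparticle collision integral without a variational approximation, leaving out the phonons \cite{Taillat}. Kurkjian and Tempere calculated the emission and absorption of a phonon by a gapped quasiparticle \cite{Kurkjian}.

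Collisions between quasiparticles in the axial state were studied for $^{3}$He-$A$ by Combescot and others \cite{Combescot,Vollhardt}. For $\Delta^{2}/E_{F}\ll T\ll\Delta$, where $\Delta$ is the maximum gap, their phase space varies as $T^{4}$, which corresponds to $\eta_{zz}\propto T^{-2}$. Nasirimoghadam, Aliabadi and Shahzamanian considered the ultracold gas and reported $\eta_{zz}\propto T^{-6}$, $\eta_{xz}\propto T^{-4}$ and $\eta_{xy}\propto T^{-2}$ \cite{Source}. They set the Bogoliubov coefficient $v_{\mathbf p}$ to zero and regarded the phonons as an independent fluid. Moniri, Yavari and Darsheshdar applied the Kubo formula to the strongly coupled $p_{x}$ state \cite{Moniri}. Phonon processes have been studied in Weyl semimetals \cite{Weyl}, where sound is slower than the electrons in every direction. To our knowledge they have not been included in the viscosity of a superfluid with point nodes.

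In this paper we keep the coherence factors and couple the two fluids. One-phonon processes have a rate proportional to $T^{3}$, and they dominate the other collisions as $T\to0$. Sound is faster than the quasiparticles across the gap axis and slower along it, so that both pair annihilation and Cherenkov emission occur. The results are Eqs.~\eqref{res1} and \eqref{res2}.

The Boltzmann equation is derived in the usual way, from the golden rule and by counting powers of $T$. Its solution involves no relaxation-time or trial-function approximation. The main difficulty is to show that the viscosity integrals converge, and in fact two of them diverge until a higher-order process is included. The required inequality is proved in the Appendix.

\section{Transition probabilities}
We put $\hbar=k_{B}=1$. We assume that the gap axis and the spin structure of the pairs are pinned, so that the phonon, $\omega=cq$, is the only gapless collective mode. Let the nodes be at $\pm p_{0}\hat{\mathbf z}$. For $\mathbf p=p_{0}\hat{\mathbf z}+\mathbf k$ the Bogoliubov Hamiltonian is
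\begin{equation}
H=v_{\parallel}k_{z}\sigma_{z}+v_{\perp}(k_{x}\sigma_{x}+k_{y}\sigma_{y}).\label{H}
\end{equation}
It occurs $g$ times, with $g=2$ for the two-component gas and $g=1$ for the polarized gas. Its eigenstates are labelled by $\mathbf k$ and by the sign $s$ of the energy. A filled state with $s=+$ is a quasiparticle of momentum $\mathbf p$, and an empty state with $s=-$ is one of momentum $-\mathbf p$. Thus Eq.~\eqref{H} describes both nodes. Its two terms are each of order $T$ for thermal quasiparticles, so that $v_{\mathbf p}$ is not small.

A sound wave changes the mass density by $\delta\rho$ and has superfluid velocity $\mathbf v_{s}=c\hat{\mathbf q}\,\delta\rho/\rho$. By Galilean invariance it adds $\mathbf p\cdot\mathbf v_{s}$ to $H$ \cite{Khalatnikov}. It also displaces the nodes. To lowest order in $k$ and $q$,
\begin{equation}
\delta H=p_{0}v_{sz}-\kappa p_{0}v_{\parallel}\frac{\delta\rho}{\rho}\sigma_{z},\qquad
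\kappa=\frac{d\ln p_{0}}{d\ln\rho}.\label{dH}
\end{equation}
This is the coupling of a Weyl fermion to a gauge potential \cite{Volovik}. We assume that
\begin{equation}
v_{\perp}<c<v_{\parallel}<3c,\qquad \kappa\neq0,\ 1,\ c^{2}/v_{\parallel}^{2}.\label{cond}
\end{equation}
In the BCS regime $p_{0}=p_{F}$, $v_{\parallel}=v_{F}$, $v_{\perp}=\Delta/p_{F}$, $\kappa=1/3$ and $3c^{2}/v_{F}^{2}=(1+F_{0})(1+F_{1}/3)$, where $F_{0}$ and $F_{1}$ are Landau parameters. For weak interaction the inequalities hold, and the last condition only requires a nonzero correction to $c/v_{F}$.

We introduce $\bK=(v_{\perp}\mathbf k_{\perp},v_{\parallel}k_{z})/T$, and define $\bQ$ from $\mathbf q$ in the same way. The energies in units of $T$ are
\begin{equation}
\varepsilon=s|\bK|,\qquad w=(b_{\perp}^{2}Q_{\perp}^{2}+b_{\parallel}^{2}Q_{z}^{2})^{1/2},
\end{equation}
where $b_{\perp}=c/v_{\perp}>1$ and $b_{\parallel}=c/v_{\parallel}<1$. We also write
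\begin{equation}
\bn=\bK/\varepsilon,\quad \br=\bQ/w,\quad \zeta=q_{z}/q,\quad a=\kappa/b_{\parallel}.
\end{equation}
In unit volume, one phonon has the amplitude $\delta\rho/\rho=(\omega/2\rho c^{2})^{1/2}$. The transition $(\bK,s)\to(\bK',s')$ with emission of $\bQ=\bK-\bK'$ therefore has the probability
\begin{equation}
W=\frac{\pi p_{0}^{2}}{\rho}\,w|M|^{2}\delta(\varepsilon-\varepsilon'-w).\label{W}
\end{equation}
Here $M=\langle\bn'|\zeta-a\sigma_{z}|\bn\rangle$, and $|\bn\rangle$ is the spinor polarized along $\bn$. Explicitly,
\begin{align}
2|M|^{2}={}&\zeta^{2}(1+\bn\cdot\bn')-2a\zeta(n_{z}+n_{z}')\nonumber\\
&+a^{2}(1-\bn\cdot\bn'+2n_{z}n_{z}').\label{M2}
\end{align}

The phonons fall into two groups, since $r^{2}=\zeta^{2}/b_{\parallel}^{2}+(1-\zeta^{2})/b_{\perp}^{2}$. Those with $r>1$ are emitted and absorbed by single quasiparticles ($s=s'$). Those with $r<1$ create and annihilate pairs of quasiparticles at opposite nodes ($s=+$, $s'=-$). The second group has $|\zeta|<\zeta_{c}$, where
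\begin{equation}
\zeta_{c}^{2}=b_{\parallel}^{2}(b_{\perp}^{2}-1)/(b_{\perp}^{2}-b_{\parallel}^{2}).
\end{equation}

Both processes have rates of order $T^{3}$. A collision between two quasiparticles has a bounded amplitude, two free momenta and one energy constraint, so that its rate is of order $T^{5}$. The same counting gives $T^{5}$ for the scattering of a phonon by a quasiparticle and for three-phonon processes. In the BCS regime the one-phonon rate is of order $T^{3}/E_{F}^{2}$, and the quasiparticle collision rate is at most of order $T^{5}/\Delta^{4}$. The former dominates for $T\ll\Delta^{2}/E_{F}$, which is also the range of validity of Eq.~\eqref{H}.

\section{Collision integral}
Let the normal fluid have a velocity $\mathbf u$ with $\nabla\cdot\mathbf u=0$, and let $\mathbf u$ and $\mathbf v_{s}$ vanish at the point considered. We write the deviations from the Fermi and Bose distributions as $-f(1-f)\Phi/T$ and $-N(1+N)\chi/T$, and put $\Psi=(\Phi,\chi)$. The driving term of the Boltzmann equation is $X=p_{i}v_{j}\partial_{j}u_{i}$, where $\mathbf p$ and $\mathbf v$ are the momentum and the velocity of the excitation. Define
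\begin{align}
(X,\Psi)={}&g\sum_{s}\int d^{3}K\,f(1-f)X\Phi\nonumber\\
&+\int d^{3}Q\,N(1+N)X\chi,\\
\D[\Psi]={}&g\sum_{ss'}\int d\nu\,w|M|^{2}f(1-f')(1+N)|\Theta|^{2},\label{D}
\end{align}
where
\begin{equation}
\Theta=\Phi-\Phi'-\chi,\quad d\nu=d^{3}K\,d^{3}K'\,\delta(\varepsilon-\varepsilon'-w).
\end{equation}
With Eq.~\eqref{W}, the linearized Boltzmann equation is the condition that $2(X,\Psi)-\Gamma_{0}\D[\Psi]$ be maximal \cite{Ziman}, where
\begin{equation}
\Gamma_{0}=\frac{p_{0}^{2}T^{3}}{8\pi^{2}\rho v_{\parallel}v_{\perp}^{2}}.
\end{equation}
The dissipation per unit volume is this maximum multiplied by $T^{2}/(2\pi)^{3}v_{\parallel}v_{\perp}^{2}$. For a flow of unit gradient it is the viscosity. Hence
\begin{equation}
\eta=\frac{\rho\,\Sv[X]}{\pi p_{0}^{2}T},\quad
\Sv[X]=\sup_{\Psi}\{2(X,\Psi)-\D[\Psi]\}.\label{eta}
\end{equation}

We define $\eta_{zz}$, $\eta_{zx}$, $\eta_{xy}$ and $\eta_{xz}$ by the flows $\mathbf u=(-x/2,-y/2,z)$, $x\hat{\mathbf z}$, $y\hat{\mathbf x}$ and $z\hat{\mathbf x}$, respectively. To leading order in $T$ the driving terms are
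\begin{equation}
\begin{array}{c|c|c}
 &\text{quasiparticles}&\text{phonons}\\ \hline
zz&p_{0}v_{\parallel}n_{z}&0\\
zx&p_{0}v_{\perp}n_{x}&0\\
xy&TK_{x}K_{y}/\varepsilon&Tw\hat q_{x}\hat q_{y}\\
xz&T(v_{\parallel}/v_{\perp})K_{x}K_{z}/\varepsilon&Tw\hat q_{x}\hat q_{z}
\end{array}\label{X}
\end{equation}
A rotation about $z$ gives $X=0$. The only off-diagonal coefficient couples $zx$ to $xz$, and by positivity it is at most $(\eta_{zx}\eta_{xz})^{1/2}$ in magnitude.

The form $\D$ is invariant under rotations about $z$, under reflections in the coordinate planes, and under spatial inversion, which exchanges the nodes. We may therefore restrict $\Psi$ to the symmetry class of $X$. Inversion gives $\Phi=s\varphi(\bK)$ and $\chi(-\bQ)=\chi(\bQ)$. The four classes in Eq.~\eqref{X} have azimuthal numbers $m=0,1,2,1$, and $\varphi$ is respectively odd, even, even and odd in $K_{z}$. In the first two classes $\varphi$ is odd in $\bK$, so that $\chi=0$ and there is no phonon drag.

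Let $B$ be the set of phonons with $r<1$ and $w<1$. We prove in the Appendix that, under the conditions \eqref{cond}, there are constants $\lambda<2$ and $C$ such that in each of the four classes
\begin{equation}
\int d^{3}K\,e^{-\lambda|\bK|}\varphi^{2}+\int_{\bQ\notin B}\!d^{3}Q\,e^{-\lambda w}\chi^{2}\le C\,\D[\Psi].\label{gap}
\end{equation}
Here and below, $C$ denotes constants independent of $\Psi$ and $T$. The strict inequality $\lambda<2$ is needed because the squares of the thermal factors in $(X,\Psi)$ decay as $e^{-2|\bK|}$ and $e^{-2w}$.

The set $B$ has to be excluded because its phonons are very weakly damped. For $r<1$ we have
\begin{align}
&\int d^{3}K\,\delta(w-|\bK|-|\bK'|)|M|^{2}=\frac{\pi}{3}w^{2}\F(\zeta),\label{pol}\\
&\F(\zeta)=\zeta^{2}(1-\kappa/b_{\parallel}^{2})^{2}+(1-r^{2})(a^{2}-\zeta^{2}).
\end{align}
This is the absorptive part of the vacuum polarization of a Weyl fermion. For a general vertex $A_{0}+\mathbf A\cdot\boldsymbol\sigma$ the integral is Lorentz invariant, and at $\bQ=0$ it equals $\pi w^{2}\mathbf A^{2}/3$. Its value is thus $\pi/3$ times $(wA_{0}+\bQ\cdot\mathbf A)^{2}+(w^{2}-Q^{2})(\mathbf A^{2}-A_{0}^{2})$, which gives Eq.~\eqref{pol}. The function $\F$ is positive for $|\zeta|<\zeta_{c}$, because $M$ does not vanish identically. It is positive at $\pm\zeta_{c}$ by Eq.~\eqref{cond}. Pauli blocking supplies the factor $1-f(|\bK|)-f(|\bK'|)=w/4+O(w^{3})$. The damping rate in units of $\Gamma_{0}$ is then
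\begin{equation}
\gamma_{p}=\frac{\pi g}{12}\F(\zeta)\,w^{4}[1+O(w^{2})].\label{gp}
\end{equation}

With this rate alone, $\eta_{xy}$ and $\eta_{xz}$ diverge as $\int w^{2}dw/w^{4}$. A divergence of this kind is familiar for longitudinal phonons in crystals \cite{Herring}. Here it is removed by the absorption of the slow oscillation during collisions of thermal quasiparticles.

For $\Gamma_{0}\ll\omega\ll T$, the sound wave shifts the quasiparticle energies by $p_{0}c(\zeta-an_{z})\delta\rho/\rho$. The collisionless Boltzmann equation then gives $\Phi=-p_{0}c\,\psi\,\delta\rho/\rho$, with
\begin{equation}
\psi(\bn)=\frac{\zeta-an_{z}}{1-\br\cdot\bn}.
\end{equation}
This function is bounded for $r<1$. We insert it in the dissipation, average over a period, and divide by the energy density $c^{2}|\delta\rho|^{2}/2\rho$ of the wave. The resulting damping rate is $\Gamma_{0}\sigma d(\zeta)$, where
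\begin{equation}
d(\zeta)=\D[(\psi,0)],\qquad \sigma=\frac{\Gamma_{0}}{\pi T}=\frac{p_{0}^{2}T^{2}}{8\pi^{3}\rho v_{\parallel}v_{\perp}^{2}}.\label{d}
\end{equation}
It is of order $T^{5}$ and independent of frequency. The two rates cross at $w\sim\sigma^{1/4}$, which lies inside the window $\sigma\ll w\ll1$ of this calculation. At that frequency the damping by thermal phonons, of order $\omega T^{4}$, is smaller by a factor $T^{1/2}$.

The integral $d$ is finite for $|\zeta|<\zeta_{c}$, as $\D$ is for any bounded function. It is also positive. Otherwise $\psi$ would be constant on the open set of directions $\bn'$ reached from a given state in step 2 of the Appendix, whereas $\psi$ is a nonconstant ratio of linear functions. By Fatou's lemma, $d$ stays bounded away from zero as $|\zeta|\to\zeta_{c}$.

From now on we use in Eq.~\eqref{eta} the completed collision integral
\begin{equation}
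\D_{\sigma}[\Psi]=\D[\Psi]+\sigma\int_{B}d^{3}Q\,N(1+N)\,d(\zeta)\,\chi^{2}.\label{Ds}
\end{equation}

\section{Shear viscosity}
In the classes $zz$ and $zx$ we have $\chi=0$ and $\D_{\sigma}=\D$. The Schwarz inequality and Eq.~\eqref{gap} give $(n_{i},\Psi)^{2}\le C\D[\Psi]$. The numbers $\Sv[n_{z}]$ and $\Sv[n_{x}]$ are therefore finite. They are positive, as is seen by taking $\Phi$ to be a small multiple of $n_{i}$. From Eqs.~\eqref{eta} and \eqref{X},
\begin{equation}
\eta_{zz}=\Sv[n_{z}]\frac{\rho v_{\parallel}^{2}}{\pi T},\qquad
\eta_{zx}=\Sv[n_{x}]\frac{\rho v_{\perp}^{2}}{\pi T}.\label{res1}
\end{equation}
The two numbers depend only on $g$, $b_{\parallel}$, $b_{\perp}$ and $\kappa$. No scattering amplitude appears, and $p_{0}$ has cancelled.

For the classes $xy$ and $xz$ we remove the factor $T$ from $X$. Let $\Psi_{0}=(0,\chi_{0})$, where $\chi_{0}=X/(\gamma_{p}+\sigma d)$ on $B$ and $\chi_{0}=0$ elsewhere. Putting $\Psi=\Psi_{0}+\Psi_{1}$, we obtain the identity
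\begin{align}
\Sv[X]={}&\int_{B}d^{3}Q\,\frac{N(1+N)X^{2}}{\gamma_{p}+\sigma d}\nonumber\\
&+\sup_{\Psi_{1}}\{2\Lambda[\Psi_{1}]-\D_{\sigma}[\Psi_{1}]\}.\label{split}
\end{align}
The linear functional $\Lambda$ consists of $(X,\Psi_{1})$ with the phonons of $B$ omitted, together with the term
\begin{equation}
g\int_{\bQ\in B}d\nu\,w|M|^{2}f(1-f')(1+N)\,\chi_{0}\,(\varphi_{1}+\varphi_{1}').\label{back}
\end{equation}

The first part is at most $C\D[\Psi_{1}]^{1/2}$ by Eq.~\eqref{gap}, since $N(1+N)X=O(1/w)$ is square integrable at the origin. In Eq.~\eqref{back} we have $|\chi_{0}|\le Cw^{-3}$, and the other factors multiplying $\varphi_{1}+\varphi_{1}'$ are bounded. At fixed $\bK$ or $\bK'$, the pair processes with $w$ between $l$ and $2l$ have measure $O(l^{2})$ (see the Appendix). Summing over such intervals with $w>|\bK|$ bounds Eq.~\eqref{back} by
\[
C\int_{|\bK|<1}d^{3}K\,|\varphi_{1}|/|\bK|\le C\D[\Psi_{1}]^{1/2}.
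\]
The supremum in Eq.~\eqref{split} thus lies between zero and a constant independent of $\sigma$.

In the first term of Eq.~\eqref{split} we have $d^{3}Q=w^{2}dw\,d\Omega_{\mathbf q}/b_{\parallel}b_{\perp}^{2}$ and $w^{2}N(1+N)=1+O(w^{2})$. Dropping the corrections $O(w^{2})$, here and in Eq.~\eqref{gp}, and extending the integral to infinity changes it by $O(1)$. With $\int_{0}^{\infty}x^{2}dx/(1+x^{4})=\pi/2\sqrt2$ we find, for $ij=xy$ and $xz$,
\begin{equation}
\eta_{ij}=\frac{\rho}{\pi p_{0}^{2}}\Big(\frac{8\pi^{3}\rho v_{\parallel}v_{\perp}^{2}}{p_{0}^{2}}\Big)^{1/4}J_{ij}\,T^{1/2}+O(T).\label{res2}
\end{equation}
The coefficient is
\begin{equation}
J_{ij}=\frac{\pi^{2}}{\sqrt2\,b_{\parallel}b_{\perp}^{2}}\Big(\frac{12}{\pi g}\Big)^{3/4}
\int_{-\zeta_{c}}^{\zeta_{c}}\frac{h_{ij}(\zeta)\,d\zeta}{\F^{3/4}\,d^{1/4}},\label{J}
\end{equation}
with $h_{xy}=(1-\zeta^{2})^{2}/8$ and $h_{xz}=\zeta^{2}(1-\zeta^{2})/2$. It is finite and positive, and no integral equation has to be solved to find it. For a symmetric strain in the $xz$ plane, which is the case considered in Ref.~\cite{Source}, the leading dissipation is $\eta_{zx}/4$ and varies as $1/T$.

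We must check that the terms of order $T$ omitted from $X$ in Eq.~\eqref{X} do not drive a nearly conserved quantity. The only class they reach outside Eq.~\eqref{gap} has $m=0$ and is even in $K_{z}$. In this class, $\Theta=0$ for pair processes means that $\varphi(\bK)+\varphi(\bK')$ depends only on $|\bK|+|\bK'|$ and $K_{z}-K_{z}'$, on an open set of these four variables. Then $\varphi$ is affine in $|\bK|$ and $K_{z}$, and by evenness only $|\bK|$ and $1$ remain.

The first solution is the energy, which is orthogonal to $X$ when $\nabla\cdot\mathbf u=0$. The second is the number of quasiparticles plus twice the number of phonons with $r<1$. The curvature of the quasiparticle spectrum lets the phonons with $|r-1|=O(T)$ take part in both processes. This number therefore relaxes at a rate of order $T\Gamma_{0}$. By power counting it adds a term of order $T^{0}$ to $\eta_{zz}$, which does not affect Eq.~\eqref{res1}.

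Finally we estimate $\eta_{zz}$ for weak interaction, to logarithmic accuracy. We take $g=2$ and $b_{\perp}\gg1$, and use the mean-field values $\kappa=b_{\parallel}^{2}=1/3$. A phonon then hardly changes $\bK_{\perp}$, which we take along $x$ with length $R$. Integration of the delta function over $\bQ_{\perp}$ gives $2\pi w/b_{\perp}^{2}$, provided that $w>b_{\parallel}|Q_{z}|$. The matrix element of $\sigma_{z}H-H'\sigma_{z}$ gives
\begin{equation}
w^{2}|M|^{2}=4b_{\parallel}^{2}R^{2}|\langle\bn'|\sigma_{y}|\bn\rangle|^{2}.
\end{equation}
For $R\ll1$ only collisions that reverse the velocity remain, and their rate is proportional to $R^{2}$. With $t=\tanh(\varepsilon/2)$ and $\Phi\propto n_{z}y(t)$ at each $R$, Eq.~\eqref{eta} becomes
\begin{align}
\Sv[n_{z}]&\simeq S_{0}\frac{b_{\perp}^{2}}{b_{\parallel}^{2}}\int_{1/b_{\perp}}^{1}\frac{dR}{R},\\
S_{0}&=\sup_{y}\Big\{\int_{-1}^{1}y\,dt-\frac14\iint\frac{(y+y')^{2}}{|t-t'|}\,dt\,dt'\Big\}.
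\end{align}
The double integral runs over $|\varepsilon-\varepsilon'|>b_{\parallel}|\varepsilon+\varepsilon'|$.

This region contains $tt'<0$. Keeping only that part, and using $(y+y')^{2}/|t-t'|\ge2(y+y')-|t-t'|$, we get $S_{0}\le1/2$. The choice $y\propto|t|$ gives $S_{0}\ge1/(2+4I)$, where $I$ is the integral of $t+3t'+4t'^{2}/(t-t')$ over the allowed part of $0<t'<t$. There $\varepsilon>3\varepsilon'$, so that $t>(3t'+t'^{3})/(1+3t'^{2})$ and
\[
I\le\int_{0}^{1}[(1+3t')(1-t')^{3}+2t'(1-t')^{2}]\,dt'=\frac{17}{30}.
\]
Hence $15/64\le S_{0}\le1/2$. In terms of the number density $n_{0}$,
\begin{equation}
\eta_{zz}\simeq C_{0}\,n_{0}\frac{E_{F}^{3}}{\Delta^{2}T}\ln\frac{E_{F}}{\Delta},\quad
\frac{15}{8\pi}\le C_{0}\le\frac{4}{\pi}.\label{weak}
\end{equation}
If $|\kappa-b_{\parallel}^{2}|$ exceeds $\Delta/E_{F}$, it cuts off the logarithm instead.

\section{Conclusions}
We have calculated the shear viscosity of the axial $p$\,-wave superfluid with its quasiparticles and phonons coupled. Flows along the gap axis drive a current between thermal quasiparticles that carry the large momenta $\pm p_{0}$, and $\eta_{zz}$ and $\eta_{zx}$ grow as $1/T$. Flows across the axis are governed by phonons with $\omega\propto T^{3/2}$, and $\eta_{xy}$ and $\eta_{xz}$ vanish as $T^{1/2}$. Neither the powers of Ref.~\cite{Source} nor the $T^{-5}$ law of an independent phonon gas \cite{Rupak} holds in this limit.

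Equations \eqref{res1} and \eqref{res2} are exact consequences of the collision integral \eqref{Ds} and the driving terms \eqref{X}. The neglect of other terms rests on power counting, and Eq.~\eqref{weak} has only logarithmic accuracy. We have not evaluated $\Sv[n_{i}]$ or $J_{ij}$ numerically.

The sample must be larger than the mean free paths, which grow as $T^{-3}$ for thermal excitations and as $T^{-5}$ for the phonons in Eq.~\eqref{res2}. When $v_{\perp}\ll c$ the quasiparticles far outnumber the phonons, and the term $O(T)$ in that equation is expected to dominate down to very low temperatures. If the gap axis or the spin of the pairs is free to rotate, the corresponding Goldstone modes open further collision channels, which are not treated here.

\section*{Appendix}
In this Appendix we prove Eq.~\eqref{gap}. We keep only the collisions with $s=+$, for which $\Theta=\varphi-s'\varphi'-\chi$. Their total energy is $E=\max(|\bK|,w)$. Since $w(1+N)\ge1$,
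\begin{equation}
\D\ge\frac g4\int d\nu\,e^{-E}|M|^{2}|\Theta|^{2}.\tag{A1}
\end{equation}
Let $(R,\phi,Z)$ be the cylindrical coordinates of $\bK$. We may take $\varphi=F(R,Z)e^{im\phi}$ and $\chi=Ge^{im\phi_{Q}}$ with $F$ and $G$ real, since for $m\geq1$ this only doubles both sides of Eq.~\eqref{gap}. With $\alpha=\phi-\phi_{Q}$ and $\alpha'=\phi'-\phi_{Q}$,
\begin{align}
\mathrm{Im}(e^{-im\phi_{Q}}\Theta)&=F\sin m\alpha-s'F'\sin m\alpha',\tag{A2}\\
\mathrm{Im}(e^{-im\phi}\Theta)&=G\sin m\alpha+s'F'\sin m(\phi-\phi').\tag{A3}
\end{align}
For $m=0$ we use $\Theta=F-s'F'$ in place of (A2). By axial symmetry, the excitation under study is always placed at zero azimuth, so that $\alpha$ is defined also when it lies on the axis.

\emph{The collision measure.} The measure $\nu$ is homogeneous of degree five. At fixed $\bQ$,
\begin{equation}
d\nu=d^{3}Q\,|\varepsilon\varepsilon'|\,d\varepsilon\,d\beta/|\bQ|,\tag{A4}
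\end{equation}
where $\beta$ is the azimuth of $\bK$ about $\bQ$. The range is $|2\varepsilon-w|<|\bQ|$ for $r<1$, and $2\varepsilon-w>|\bQ|$ for $r>1$.

The gradients of $\varepsilon-\varepsilon'-w$ with respect to $\bK$ and $\bK'$ are $\bn-\nabla w$ and $\nabla w-\bn'$. They do not vanish when the three momenta are nonzero. Indeed, $\bn=\nabla w$ implies $\bn\cdot\bQ=w$, hence $\bK'=\varepsilon'\bn$ and $\bQ=w\bn$. Then $\nabla w=\bQ/w$, which is impossible because $b_{\parallel},b_{\perp}\ne1$. The case of $\bn'$ is the same. A small patch of collisions therefore has bounded densities in $\bK$ and $\bK'$, and these are bounded below near its center.

For $r\le1$ we have $\nabla w\cdot\hat{\bQ}=1/r\ge1$ and $\nabla w\ne\hat{\bQ}$, so that $|\nabla w|-1$ is bounded below by a positive constant. The collision surfaces are algebraic of degree at most four, and their area in a ball of radius $l$ is $O(l^{2})$. This gives the estimate used for Eq.~\eqref{back}.

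\emph{Regular collisions.} If $\theta$ and $\theta'$ are the polar angles of $\bn$ and $\bn'$, then up to a phase
\begin{align}
M={}&(\zeta-a)\cos\tfrac{\theta}{2}\cos\tfrac{\theta'}{2}\nonumber\\
&+s'(\zeta+a)\sin\tfrac{\theta}{2}\sin\tfrac{\theta'}{2}\,e^{i(\phi-\phi')}.\tag{A5}
\end{align}
Since $a\neq0$, we have $M\ne0$ whenever $\bK$, $\bK'$ and the axis are not coplanar. For $\bK$ on the axis and $Q_{\perp}\neq0$, it vanishes only if $\zeta=\pm a$.

We call a collision regular if $M$, $Q_{\perp}$, $\bK'$ and, for $m\ge1$, $\sin m\alpha$ are nonzero. Energy conservation gives
\begin{equation}
w(1-r^{2})=2|\bK|(1-\bn\cdot\br).\tag{A6}
\end{equation}
Apart from the single ray $\br=\bn$, the collision surface of a given $\bK$ is thus parametrized by the direction of the phonon. The irregular collisions lie over finitely many curves of directions, and so the regular ones are dense.

For an axially symmetric cone $U$ let
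\[
\mathcal N_{\lambda}(U)=\int_{U}d^{3}K\,|\bK|^{2}e^{-\lambda|\bK|}F^{2},
\]
and write $\mathcal N_{\lambda}$ when $U$ is the whole space. Suppose that a regular collision has $E<\lambda|\bK|$ and $|\bK'|<\tau|\bK|$. On a small patch around it and on all dilations of this patch, (A2) gives $F^{2}\le C(|M\Theta|^{2}+F'^{2})$. Integrating with the weight $e^{-\lambda|\bK|}d\nu$ and using (A1), we get
\begin{equation}
\mathcal N_{\lambda}(U)\le C\D+C\mathcal N_{\lambda/\tau}(U'),\tag{A7}
\end{equation}
where $U$ and $U'$ are narrow cones around $\bK$ and $\bK'$.

\emph{1. Directions near the equator.} For a pair process,
\[
b_{\perp}^{2}Q_{\perp}^{2}=(|\bK|+|\bK'|)^{2}-b_{\parallel}^{2}(Z-Z')^{2}.
\]
The rings $(R,Z)$ and $(R',Z')$ have a noncoplanar collision if $|R-R'|<Q_{\perp}<R+R'$. There $\nu$ has a continuous positive density in these four variables. The condition holds for $Z=Z'=0$ and $R'=R(1+1/b_{\perp})$. For small nonzero $Z$ and $Z'$ it therefore holds for both partners $(R',\pm Z')$, with different values $Q_{\pm}$ of $Q_{\perp}$.

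We have $R\sin\alpha=R'\sin\alpha'\equiv h\neq0$ and $R\cos\alpha-R'\cos\alpha'=Q_{\perp}$. By (A2) and the parity of $F$ in $Z$, the two values of $|\Theta|$ bound the quantities
\begin{align*}
zz:\quad&F\pm F',\\
xz:\quad&h_{\pm}(F/R\pm F'/R'),\\
xy:\quad&\frac{h_{\pm}}{Q_{\pm}}\big[(R^{2}-R'^{2})(P+P')+Q_{\pm}^{2}(P-P')\big],
\end{align*}
where $P=F/R^{2}$. In each line the two linear forms in $F$ and $F'$ are independent, and so they bound $F$. In the class $zx$ one collision suffices, since $G=0$ and $|\Theta|\ge|F\sin(\phi-\phi')|$.

Integrating over a patch and its dilations, we conclude that every direction in a band $0<|Z|<\delta R$ has a neighborhood with $\mathcal N_{\lambda}(U)\le C\D$ for some $\lambda$. We choose $\delta$ so small that $r<1$ in the band.

\emph{2. All directions.} Given $\bK$, the function $w(\bK-\bK')-|\bK|-|\bK'|$ is negative at $\bK'=\bK_{\perp}$, because $b_{\parallel}<1$. It is therefore negative at nearby points of the band. Along the rays through these points it tends to $+\infty$. Each such ray contains a partner of $\bK$, and by density we may choose a regular collision with $\bK'$ in the band. Equation (A7), step 1 and compactness of the sphere give $\mathcal N_{\lambda_{1}}\le C\D$ for some finite $\lambda_{1}$.

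\emph{3. Lowering the exponent.} Every $\bK$ has a collision with $w<2|\bK|$. If $r\ne1$ in the direction of $\bK$, we take $\bQ$ in that direction, and (A6) gives $w=2|\bK|/(1+r)$. If $r=1$, we take $\bK'=\bK/2$. A nearby regular collision then has $|\bK'|<|\bK|$ and $E<2|\bK|$.

By compactness there are $\tau<1$ and $1\le\lambda_{0}<2$ such that $\mathcal N_{\lambda}\le C\D+C\mathcal N_{\lambda/\tau}$ for all $\lambda\ge\lambda_{0}$. After finitely many iterations the exponent exceeds $\lambda_{1}$. Hence
\begin{equation}
\mathcal N_{\lambda_{0}}\le C\D.\tag{A8}
\end{equation}

\emph{4. Phonons.} This step concerns the classes $xy$ and $xz$. We show that each direction of $\bQ$ has a conical neighborhood on which
\begin{equation}
\int d^{3}Q\,w^{2}e^{-\lambda w}G^{2}\le C\D,\qquad\lambda<2.\tag{A9}
\end{equation}
As for (A7), it is enough to find a patch with $M\neq0$ and $E<2w$ on which $G$ is bounded by $\Theta$ and by values of $F$ at momenta smaller than $2w/\lambda_{0}$. Equation (A4) supplies the lower bound on the density in $\bQ$.

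For $r<1$ we take a noncoplanar decay and use $|G|\le|\Theta|+|F|+|F'|$. Here $|\bK|,|\bK'|<w=E$.

Near $r=1$ we use the same inequality. We take $w/3<\varepsilon<2w/3$ on the side $r<1$. On the side $r>1$ we take $1+\delta<\varepsilon/w<1+2\delta$, with $\lambda_{0}(1+2\delta)<2$. As $r\to1$, both $\bn$ and $\bn'$ tend to $\br$, and $|M|\to\zeta_{c}|1-\kappa/b_{\parallel}^{2}|\ne0$.

For $r>1$ we have $r\le v_{\parallel}/c<3$. We take $\varepsilon$ slightly above $(1+r)w/2$, so that $E=\varepsilon<2w$ and $\varepsilon'<w$. We choose $\beta$ with $\sin m\alpha\ne0$ and use (A3), which does not contain $F$. If $\bQ$ is off the axis, the collision is noncoplanar and $M\ne0$. If $\bQ$ is on the axis, the identity $\langle\bn'|w-\bQ\cdot\boldsymbol\sigma|\bn\rangle=0$ gives $M=\pm(1-\kappa)\langle\bn'|\bn\rangle\ne0$.

By compactness, (A9) holds over the whole space.

\emph{5. Small energies.} It remains to remove the factors $|\bK|^{2}$ and $w^{2}$ from (A8) and (A9) near the origin. In both cases we use $\Theta$ to bound the amplitude of the low-energy excitation by those of its two partners.

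Let a quasiparticle of small energy absorb a phonon with $1<w<2$. As its energy tends to zero, the collision surface tends to the two cones $\zeta=\pm\zeta_{c}$, and the final direction tends to $\br$, which is off the axis. By (A5), the azimuthal average of $|M|^{2}$, summed over the two cones, has a positive lower bound independent of the initial direction. The densities in the other two momenta are bounded, by (A4) and by the estimate for $|\nabla w|$. Equations (A8) and (A9) thus give $\int d^{3}K\,\varphi^{2}\le C\D$ over a small ball.

Let a phonon with $r\ge1$ and small $w$ be emitted by a quasiparticle with $1<\varepsilon<2$. By (A4) the density in $\bQ$ is bounded below. As $w\to0$, both $\bn$ and $\bn'$ tend to a point of the circle $\bn\cdot\br=1$, and $|M|\to|\zeta-an_{z}|$. This limit is $|1-\kappa|$ for $\br$ on the axis and $\zeta_{c}|1-\kappa/b_{\parallel}^{2}|$ for $r=1$. In the remaining cases $n_{z}$ is not constant on the circle. We can therefore always choose a point with $M\ne0$ and $\bn\ne\nabla w$, near which the densities in $\bK$ and $\bK'$ are bounded. Equation (A8) and compactness give $\int d^{3}Q\,\chi^{2}\le C\D$ over small $w$ with $r\ge1$. Together with (A8) and (A9), these two estimates prove Eq.~\eqref{gap}.

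\end{document}
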